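# A short proof of the Göbel–Shelah realization theorem for $\aleph_1$-free modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a countable principal ideal domain that is not a field. Göbel and Shelah proved that every $R$-free algebra $A$ with $|A|<\lambda\le 2^{\aleph_0}$ is the endomorphism algebra of an $\aleph_1$-free $R$-module of cardinality $\lambda$. We give a proof of about two pages. The generators of the module are given by one formula, and its endomorphisms are determined by counting solutions of equations. The proof needs no transfinite induction, stationary sets or $\Delta$-systems. It also works when $A$ is only $\aleph_1$-free, which is a necessary condition.

## 1. Introduction

Throughout, $R$ is a countable principal ideal domain that is not a field. Algebras are associative, unital and nonzero. An $R$-module is *$\aleph_1$-free* if all its countable submodules are free. We work in ZFC.

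**Theorem 1.** *Let $A$ be an $R$-algebra that is free, or more generally $\aleph_1$-free, as an $R$-module. Let $|A|<\lambda\le 2^{\aleph_0}$. Then there is a left $A$-module $G$ of cardinality $\lambda$ that is $\aleph_1$-free over $R$ and for which scalar multiplication is an isomorphism $A\to\operatorname{End}_R G$.*

For free $A$, this is the main theorem of Göbel and Shelah [7, Theorem 3.1]. Taking $A=R$ gives indecomposable $\aleph_1$-free modules of cardinality $\aleph_1$, even over local rings such as $\mathbb Z_{(p)}$.

### Earlier work

Corner [2] realized every countable reduced torsion-free ring as the endomorphism ring of a countable abelian group. Shelah's Black Box gives $\aleph_1$-free realizations in cardinalities of the form $\mu^{\aleph_0}$ (see [3]), so it does not reach below the continuum. Eda [5] constructed an $\aleph_1$-free group of cardinality $\aleph_1$ with trivial dual.

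Göbel and Shelah first proved their theorem for $R=\mathbb Z$, using almost disjoint infinite sets of primes [6]. They then proved it for all $R$ in [7]. Corner and Göbel [4] went on to topological endomorphism rings; see also the monograph [9]. The forest construction of [7] was adapted to $E$-rings in [8]. The recent realization theorems in [1] concern higher degrees of freeness and assume weak diamond or a cardinal-arithmetic hypothesis.

### What is new

The contribution is the proof. It makes three changes to [7].

1. **One tree.** The construction in [7] uses a forest of $\lambda$ trees, indexed by an almost disjoint family and thinned to control their splitting levels. We use one binary tree and give each node its own degree of divisibility.
2. **No chain.** The module in [7] is the union of a transfinite chain. Its analysis needs norms, the $\aleph_1$-freeness of quotients, and a pigeonhole lemma proved by transfinite induction and Fodor's lemma. We adjoin all generators at once to a free $A$-module of countable rank, and none of these steps arises.
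3. **A count in place of a normal form.** In [7], the images of generators are brought into a normal form by repeated refinement and the $\Delta$-system lemma, and then analysed branch point by branch point. We show only that certain equations have countably many solutions (Lemma 2).

Several ideas are borrowed. Working between a module and its completion is Corner's method. Our generators are variants of the branch elements of [6, 7], and congruence (1) below is adapted from the "rigid tree-elements" of [7]. That paper also has the idea of keeping different splittings at different degrees of divisibility. Step 3 below is the usual closing argument, as in [6, 7].

I know of no earlier proof of comparable brevity. I did not have the texts of [4] and [9] at hand, so the detailed comparison above is with [7].

Sections 2–4 contain the whole proof. Section 5 gives three complements.

## 2. Two standard facts

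Rank, purity and divisibility always refer to $R$. A submodule $M$ of a torsion-free module is *pure* if $rx\in M$ and $0\ne r\in R$ imply $x\in M$.

**Pontryagin's criterion.** *A torsion-free module whose finite-rank submodules are free is $\aleph_1$-free.*

Indeed, a countable submodule is the union of an increasing sequence of finite-rank submodules that are pure in it. The successive quotients are finitely generated and torsion-free, hence free, so bases extend from each term to the next.

**Completion.** Enumerate $R\setminus\{0\}=\{s_1,s_2,\dots\}$ and put
$$q_1=1,\qquad q_{n+1}=s_1s_2\cdots s_n\,q_n .$$
Let
$$B=\bigoplus_{n\ge1}Ae_n,\qquad \widehat B=\varprojlim B/q_nB .$$
Since $A$ is $\aleph_1$-free, it is torsion-free and contains no copy of the fraction field of $R$. Hence $A$ is infinite and $\bigcap_{r\neq0}rA=0$. We use the usual properties of the completion:

- $\widehat B$ is a left $A$-module, it is torsion-free over $R$, and $\bigcap_{r\ne0}r\widehat B=0$.
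- $B$ is pure in $\widehat B$, and $\widehat B/B$ is divisible.
- For any $x_n\in B$, the series $\sum_{n\ge m}q_nx_n$ converges to an element of $q_m\widehat B$.

To check these, note that the kernel of $\widehat B\to B/q_mB$ consists of the sums $\sum_{n\ge m}q_nx_n=q_m\sum_{n\ge m}(q_n/q_m)x_n$, so it equals $q_m\widehat B$. As every $r\ne0$ divides some $q_m$, it follows that $B/rB\to\widehat B/r\widehat B$ is an isomorphism. Torsion-freeness holds because $rx_j\to0$ in $B$ implies $x_j\to0$.

## 3. The counting lemma

Make the positive integers into a binary tree with root $1$, in which the children of $n$ are $2n$ and $2n+1$. A *branch* is the set of nodes on an infinite path from the root. There are $2^{\aleph_0}$ branches, and distinct branches have finite intersection. We write $v\triangle w$ for symmetric difference.

Let $W$ be a set of branches. A function $f\colon W\to\widehat B$ *has slope* $d\in\widehat B$ if, for all distinct $v,w\in W$,
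$$f(v)-f(w)\equiv\pm\, q_nd \pmod{q_{n+1}\widehat B},\qquad\text{where } n=\min(v\triangle w). \tag{1}$$

**Lemma 2.** *Let $f_i\colon W_i\to\widehat B$ have slope $d_i\neq0$ for $0\le i\le k$, and let $c\in\widehat B$. Then the equation*
$$f_0(v_0)+\dots+f_k(v_k)=c$$
*has at most countably many solutions in pairwise distinct branches $v_i\in W_i$.*

*Proof.* Choose $N$ so that no $d_i$ lies in $s_1\cdots s_N\widehat B$. Then
$$q_nd_i\notin q_{n+1}\widehat B\qquad\text{for all } n\ge N \text{ and all } i. \tag{2}$$
Given a solution $(v_i)$, choose a level of the tree at which the branches $v_i$ pass through distinct nodes $t_i\ge N$. There are only countably many tuples of nodes. So it suffices to show that no other solution $(w_i)$ has $t_i\in w_i$ for all $i$.

Suppose one does. The set $v_i\triangle w_i$ consists of descendants of $t_i$, so these sets are pairwise disjoint. Let $n$ be the least element of their union. Then $n\ge N$, and $n\in v_j\triangle w_j$ for exactly one $j$.

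Subtract the two equations and reduce modulo $q_{n+1}\widehat B$. For $i\ne j$, either $v_i=w_i$ or $\min(v_i\triangle w_i)\ge n+1$, so the $i$th difference vanishes by (1). The $j$th difference is $\pm q_nd_j$. Hence $q_nd_j\in q_{n+1}\widehat B$, contradicting (2). ∎

## 4. Proof of Theorem 1

### The module

Let $E$ be the set of elements of $B$ with at least one coordinate equal to $1$. For $b\in E$, the map $a\mapsto ab$ is injective. Moreover $Ab$ is a direct summand of $B$, so it is pure in $\widehat B$.

Since $|E|\le|A|<\lambda\le2^{\aleph_0}$, we can choose pairwise disjoint sets $V_b$ $(b\in E)$, each consisting of $\lambda$ branches. Any such choice will do. Let $V$ be their union, and write $b_v=b$ for $v\in V_b$. Define
$$y_v=\sum_{n\in v}\bigl(q_nb_v+q_{n+1}e_n\bigr)\in\widehat B\qquad(v\in V),$$
$$G=\Bigl\{x\in\widehat B:\ rx\in B+\sum_{v\in V}Ay_v\ \text{ for some } 0\ne r\in R\Bigr\}.$$
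Then $G$ is an $A$-submodule of $\widehat B$. It is pure, contains $B$, and has cardinality at most $\lambda$.

Let $v,w\in V_b$ be distinct and put $n=\min(v\triangle w)$. The terms of $y_v-y_w$ with index below $n$ cancel. Thus $y_v-y_w\equiv\pm q_nb$ modulo $G\cap q_{n+1}\widehat B=q_{n+1}G$. Consequently:

> $(*)$ For every $R$-homomorphism $\theta\colon G\to\widehat B$, the function $v\mapsto\theta(y_v)$ on $V_b$ has slope $\theta(b)$.

### Step 1. $G$ is $\aleph_1$-free and has cardinality $\lambda$

Let $F\subseteq V$ be finite, and let $N$ be so large that $B_N=\bigoplus_{n\le N}Ae_n$ contains $b_v$ for all $v\in F$. Put
$$M=B_N+\sum_{v\in F}Ay_v .$$
For each $v\in F$, choose a node $n_v>N$ that lies on $v$ and on no other branch in $F$. Let $q=\prod_{v\in F}q_{n_v+1}$. Suppose that
$$rx=c+\sum_{v\in F}a_vy_v,\qquad 0\neq r\in R,\quad x\in\widehat B,\quad c\in B_N,\quad a_v\in A .$$
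Truncate the series on the right sufficiently far out. The result is an element of $B\cap r\widehat B=rB$ whose $e_{n_v}$-coordinate is $q_{n_v+1}a_v$. Hence $qa_v=ra_v'$ for some $a'_v\in A$. This has two consequences.

(a) If $x=0$, then $r$ can be chosen arbitrarily, so every $a_v$ is $0$, and then $c=0$. Thus $M\cong A^{N+|F|}$. In particular, the $y_v$ are distinct, so $|G|=\lambda$. Also $M$ is $\aleph_1$-free, since a countable submodule of a finite power of $A$ lies in the product of its projections, which are free.

(b) In general, $r\bigl(qx-\sum a'_vy_v\bigr)=qc\in B_N$. Since $B_N$ is pure in $\widehat B$, we get $qx\in M$.

Now let $U\subseteq G$ have finite rank. Choose $F$ and $N$ so that $M$ contains a maximal independent subset of $U$. By (b), $U\cong qU\subseteq M$. Since $U$ is countable, it is free by (a). Pontryagin's criterion completes the step.

### Step 2. If $\varphi\in\operatorname{End}_RG$ and $b\in E$, then $\varphi(b)\in Ab$

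Suppose $\varphi(b)\notin Ab$. For each $v_0\in V_b$, the definition of $G$ gives a relation
$$r\varphi(y_{v_0})=c+a_0y_{v_0}+a_1y_{v_1}+\dots+a_ky_{v_k}. \tag{3}$$
Here $0\ne r\in R$, $c\in B$, $k\geq 0$, the branches $v_0,\dots,v_k\in V$ are distinct, and $a_1,\dots,a_k\in A$ are nonzero. The coefficient $a_0\in A$ may be zero. Put $b_i=b_{v_i}$, and call
$$(r,\ c,\ a_0,\dots,a_k,\ b_1,\dots,b_k)$$
the *type* of the relation. There are at most $|A|$ types.

For a fixed type, (3) is the equation $f_0(v_0)+\dots+f_k(v_k)=c$, where
$$f_0(v)=(r\varphi-a_0)(y_v)\ \text{ on } V_b,\qquad f_i(v)=-a_iy_v\ \text{ on } V_{b_i}\quad(i\ge1).$$
By $(*)$, these functions have slopes $r\varphi(b)-a_0b$ and $-a_ib_i$. The first is nonzero because $Ab$ is pure and $\varphi(b)\notin Ab$. The others are nonzero because $a_i\ne0$ and $b_i\in E$.

By Lemma 2, each type occurs for at most countably many $v_0$. Therefore
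$$\lambda=|V_b|\le|A|\cdot\aleph_0=|A|,$$
a contradiction.

### Step 3. Every $\varphi\in\operatorname{End}_RG$ is multiplication by a unique $a\in A$

By Step 2, $\varphi(b)=a_bb$ with $a_b\in A$ for each $b\in E$. If $b,b'\in E$ have disjoint supports, then $b+b'\in E$ and
$$a_{b+b'}(b+b')=a_bb+a_{b'}b'.$$
Comparing coordinates gives $a_b=a_{b+b'}=a_{b'}$. Any two elements of $E$ have supports disjoint from that of a common $e_n$. So all $a_b$ equal one element $a$.

Every $c\in B$ is a difference $(c+e_n)-e_n$ of elements of $E$, for large $n$. Hence $\varphi-a$ vanishes on $B$. The module $G/B$ is divisible, being pure in $\widehat B/B$. So the image of $\varphi-a$ lies in $\bigcap_{r\ne0}r\widehat B=0$, and $\varphi=a$. Finally, $a$ is determined by $\varphi(e_1)=ae_1$.

This proves Theorem 1. ∎

## 5. Complements

These results are not needed for Theorem 1, and I make no priority claim for their statements. The first shows that the $\aleph_1$-freeness assumption on $A$ cannot be weakened.

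**Proposition 3.** *If $G$ is an $\aleph_1$-free $R$-module, then so is $\operatorname{End}_RG$.*

*Proof.* The module $\operatorname{End}_RG$ is torsion-free. Let $U$ be a submodule of finite rank. Choose a finite $X\subseteq G$ for which the kernel of the evaluation map $U\to G^X$ has least rank. If this kernel contained some $\varphi\ne0$, adding to $X$ an element not killed by $\varphi$ would lower the rank. So the countable module $U$ embeds in $G^X$ and is free. Apply Pontryagin's criterion. ∎

The next statement is remarked on without proof in [7], for free $A$.

**Proposition 4.** *There are $2^\lambda$ modules as in Theorem 1 with no nonzero $R$-homomorphisms between distinct members.*

*Proof.* Partition each $V_b$ into sets $V_{b,\alpha,\varepsilon}$ of size $\lambda$, where $\alpha<\lambda$ and $\varepsilon\in\{0,1\}$. For $h\colon\lambda\to\{0,1\}$, construct $G_h$ as in Section 4, using $\bigcup_\alpha V_{b,\alpha,h(\alpha)}$ in place of $V_b$.

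Let $\varphi\colon G_h\to G_{h'}$ be a homomorphism, where $h(\alpha)\ne h'(\alpha)$. For $v_0\in V_{b,\alpha,h(\alpha)}$, the element $y_{v_0}$ is not among the generators used for $G_{h'}$. So we obtain (3) with $a_0=0$, and $f_0$ has slope $r\varphi(b)$. The count in Step 2 forces $\varphi(b)=0$ for all $b\in E$. As in Step 3, $\varphi=0$. ∎

For free $A$, the method also covers the boundary case $|A|=\lambda$.

**Proposition 5.** *If $A$ is free over $R$, the conclusion of Theorem 1 holds whenever $|A|\le\lambda$ and $\aleph_1\le\lambda\le2^{\aleph_0}$.*

*Proof.* Put $\xi_v=\sum_{n\in v}q_n\in\widehat R=\varprojlim R/q_nR$. The function $v\mapsto\xi_ve_1$ has slope $e_1$, so by Lemma 2 it takes $2^{\aleph_0}$ values. As $R$ is countable, we can choose the sets $V_b$ so that $1$ and the $\xi_v$ $(v\in V)$ are linearly independent over $R$. Steps 1 and 3 are unchanged. Only the count in Step 2 needs attention.

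Fix $\varphi$ and $b$ as in that step, and fix an $R$-basis of $A$. Some countable part of this basis spans a submodule $A_0$ such that $\varphi(b)$ and all $\varphi(e_n)$ lie in the closure of $B'=\bigoplus_nA_0e_n$. By continuity, so does $\varphi(y_v)$ for every $v\in V_b$.

Let $\pi\colon A\to R$ be the coordinate functional of a basis element outside $A_0$. Let $\pi_n\colon\widehat B\to\widehat R$ be the continuous extension of $\sum_m x_me_m\mapsto\pi(x_n)$. Applying $\pi_n$ to (3) gives
$$0=\Bigl(\pi_n(c)+q_{n+1}\sum_{i:\,n\in v_i}\pi(a_i)\Bigr)+\sum_{i=0}^k\xi_{v_i}\,\pi_n(a_ib_i).$$
By independence, the bracket and all $\pi_n(a_ib_i)$ vanish. Taking $n$ large and on $v_i$ alone gives $\pi(a_i)=0$. It follows that $\pi_n(c)=0$ for all $n$. Thus $a_i\in A_0$ and $c,\,a_ib_i\in B'$, and both $A_0$ and $B'$ are countable.

For $i\ge1$, the function $f_i$ is a restriction of
$$v\mapsto-\sum_{n\in v}\bigl(q_n\,a_ib_i+q_{n+1}a_ie_n\bigr).$$
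This function is defined on all branches, has slope $-a_ib_i\ne0$, and depends only on $a_i$ and $a_ib_i$. So the relations (3) are instances of countably many equations of the kind in Lemma 2. Hence $V_b$ is countable, a contradiction. ∎

## References

1. M. Asgharzadeh, M. Golshani and S. Shelah, *Representing a ring as the endomorphism ring of an abelian group*, arXiv:2609.06577 (2026).
2. A. L. S. Corner, *Every countable reduced torsion-free ring is an endomorphism ring*, Proc. London Math. Soc. (3) **13** (1963), 687–710.
3. A. L. S. Corner and R. Göbel, *Prescribing endomorphism algebras, a unified treatment*, Proc. London Math. Soc. (3) **50** (1985), 447–479.
4. A. L. S. Corner and R. Göbel, *Small almost free modules with prescribed topological endomorphism rings*, Rend. Sem. Mat. Univ. Padova **109** (2003), 217–234.
5. K. Eda, *Cardinal restrictions for preradicals*, in: Abelian Group Theory, Contemp. Math. **87**, Amer. Math. Soc., 1989, 277–283.
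6. R. Göbel and S. Shelah, *On the existence of rigid $\aleph_1$-free abelian groups of cardinality $\aleph_1$*, in: Abelian Groups and Modules (Padova, 1994), Kluwer, 1995, 227–237; arXiv:math/0104194.
7. R. Göbel and S. Shelah, *Indecomposable almost free modules – the local case*, Canad. J. Math. **50** (1998), 719–738; arXiv:math/0011182.
8. R. Göbel, S. Shelah and L. Strüngmann, *Almost-free $E$-rings of cardinality $\aleph_1$*, Canad. J. Math. **55** (2003), 750–765; arXiv:math/0112214.
9. R. Göbel and J. Trlifaj, *Approximations and Endomorphism Algebras of Modules*, 2nd ed., de Gruyter, 2012.
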